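\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title{Finite-dimensional reductions of multicomponent KdV and Camassa--Holm systems: density of finite-gap solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
BKM systems form a family of integrable PDEs containing the KdV, Kaup--Boussinesq and Camassa--Holm equations and their multicomponent versions. We prove that, near each of its regular points, every smooth solution of a BKM system is a $C^\infty$-limit of finite-gap solutions. For KdV and its multicomponent analogues, the approximation holds for every smooth solution on every convex domain. Next, we obtain global versions for the other systems and show by an example that they require additional hypotheses. This answers a question of Bolsinov, Konyaev and Matveev.
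\end{abstract}

\section{Introduction}

An integrable PDE usually contains many finite-dimensional integrable subsystems, and one would like to know how much of the PDE they capture. For a class of quasilinear systems, this was answered by A.~Bolsinov, A.~Konyaev and V.~Matveev in \cite{app5}. In that work, commuting quadratic Hamiltonians appear as the coefficients of a square in the algebra generated by a $\gl$-regular Nijenhuis operator, and the orbits of their Poisson action project to solutions of the PDE. The construction has so many free parameters that it can be fitted to a generic local analytic solution.

Hamiltonians of the same kind, with potentials added, produce the {\it finite-gap} solutions \cite{reduction} of the dispersive systems introduced in \cite{app4} and now called {\it BKM systems}. Here the parameters are only an integer and a polynomial, so an exact fit is in general impossible. Whether finite-gap solutions are {\it dense} in the set of all solutions is listed as an open question in \cite[Section 1]{problems}.

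For periodic KdV, the question goes back to the work of S.~Novikov \cite{novikov}, and the density of finite-gap potentials is a theorem of V.~Marchenko and I.~Ostrovskii \cite{MO}. The corresponding periodic theory for the Camassa--Holm equation was developed by A.~Constantin and H.~McKean \cite{CM}. These works rely on self-adjoint spectral problems, which are not available for general BKM systems. For certain subclasses of BKM systems, M.~Quaschner and W.~Steneker \cite{QS} obtained density results for finite jets of initial data. Notice that statements about initial data do not by themselves answer the question, since for many BKM systems the Cauchy problem is ill-posed.

Below we approximate the solutions themselves. Following \cite{app5}, we fix a solution and look for a reduction adapted to it. Theorem \ref{thm:0} uses the squaring construction to turn this into a search for one polynomial. Theorem \ref{thm:1} establishes local density for all BKM systems, and Theorem \ref{thm:2} gives global versions. Theorem \ref{thm:3} describes the closure of the set of finite-gap initial curves for a large subclass. Finally, Theorem \ref{thm:4} shows that without hypotheses of the kind we impose, the answer is negative.

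The analytic part combines several classical tools: the formal series of I.~Gelfand and L.~Dickey \cite{GD}, N.~Levinson's asymptotic integration \cite{levinson}, the normalisation of eigenfunctions at extreme points of a convex domain as in A.~Fokas' method \cite{fokas}, and dressing by loop group factorisation \cite{SW,ZS}. Ordinary dressing does not preserve the form of the BKM Lax pair, so we use a nonlinear version in which the phase is one of the unknowns.

\subsection{Definitions and results}

We follow the conventions of \cite[Section 2]{problems}. Let $L$ be the Nijenhuis operator on $\R^n(u^1,\dots,u^n)$ given by $L^*\ddd u^i=u^i\ddd u^1+\ddd u^{i+1}$, where $u^{n+1}=0$. Its characteristic polynomial is
$$
\sigma(\mu,u)=\mu^n-u^1\mu^{n-1}-\dots-u^n .
$$
Fix a non-zero real polynomial $m(\mu)=m_n\mu^n+\dots+m_0$ and define the vector field $\zeta$ by $\mathcal L_\zeta\sigma=m-m_n\sigma$. The BKM system with parameter $\lambda\in\R$ is the following system for $u(x,t)\in\R^n$ and $q(x,t)\in\R$, considered where $\sigma(\lambda,u)\neq0$:
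\begin{equation}\label{eq:I}
(L-\lambda\,\Id)\,u_t=q_{xxx}\,\zeta+q\,u_x,\qquad
m(\lambda)\bigl(qq_{xx}-\tfrac12q_x^2\bigr)+\sigma(\lambda,u)\,q^2=1 .
\end{equation}
The BKM system with parameter $\lambda=\infty$ is
\begin{equation}\label{eq:III}
u_t=q_{xxx}\,\zeta+(L+q\,\Id)\,u_x,\qquad m_nq_{xx}+2q=u^1 .
\end{equation}
The second equation in \eqref{eq:I} or \eqref{eq:III} will be called the {\it constraint}. For constant $m$, system \eqref{eq:III} is KdV if $n=1$, Kaup--Boussinesq if $n=2$, and coupled KdV in general. The Camassa--Holm equation corresponds to $n=\deg m=1$. We set
$$
a=\frac{q}{\mu-\lambda}\quad\text{if }\lambda\in\R,\qquad\qquad a=\mu+q\quad\text{if }\lambda=\infty .
$$

We now recall the reductions. Identify $\R^N$, $N\ge2$, with the space of monic polynomials $w=\mu^N+w_1\mu^{N-1}+\dots+w_N$. A tangent vector at $w$ is a polynomial $v$ of degree $<N$, that is, an element of the algebra $\R[\mu]/(w)$. Multiplication by $\mu$ is a $\gl$-regular Nijenhuis operator $M$. The coefficient of $\mu^{N-1}$ in $v^2 \bmod w$ defines a metric $g$ geodesically compatible with $M$. In terms of the roots $y_i$ of $w$, we have $g=\sum w'(y_i)\,\ddd y_i^2$. We use $g$ to identify $T\R^N$ with $T^*\R^N$.

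Choose a real polynomial $c=\mu^{2N+n}+c_1\mu^{2N+n-1}+\dots$. On the open set where $w$ is coprime to $m$, define
\begin{equation}\label{eq:h}
h(\mu)=h_0\mu^{N-1}+\dots+h_{N-1}=\Bigl(\tfrac12v^2+\frac cm\Bigr)\bmod w .
\end{equation}
This is the squaring construction of \cite[Section 3]{app5} with a potential term. The functions $h_i$ Poisson commute. Put $H=h_0$, $F_\infty=h_1$ and $F_\lambda=-h(\lambda)$ for $\lambda\in\R$. Let $\mathcal R(w)$ be the unique $u\in\R^n$ for which $(\sigma(\mu,u)w^2-c)/m$ is a polynomial of degree $\le2N-1$.

Let $w(x,\tau)$ be the projection to $\R^N$ of a common solution of the Hamiltonian systems of $H$ (with time $x$) and $F_\lambda$ (with time $\tau$) lying on the level $h=0$. For $\lambda\in\R$, assume that $c(\lambda)>0$, put $\kappa=\sqrt{c(\lambda)}$ and evaluate $w$ at $(x,t/\kappa)$. For $\lambda=\infty$, evaluate $w$ at $(x-c_1t/2,\,t)$. By \cite{reduction}, the formulas
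\begin{equation}\label{eq:q}
u=\mathcal R(w),\qquad q=w(\lambda)/\kappa\ \ (\lambda\in\R),\qquad q=w_1-c_1/2\ \ (\lambda=\infty)
\end{equation}
give a solution of the BKM system. Such solutions are called {\it finite-gap}. A {\it finite-gap curve} is a curve $\mathcal R(w(x))$, where $w(x)$ is the projection of a trajectory of $H$ on the level $h=0$.

Our starting point is the following reformulation. Its equations are those underlying \cite{reduction}. We include a proof because we need both implications, also at points where the roots of $w$ collide.

\begin{Theorem}\label{thm:0}
A curve $u(x)$ is finite-gap if and only if there exist $N$, $c$ and a smooth family of real monic polynomials $w$ of degree $N$, coprime to $m$, such that
\begin{equation}\label{eq:base}
m\bigl(ww_{xx}-\tfrac12w_x^2\bigr)+\sigma(\mu,u)\,w^2=c .
\end{equation}
A solution $(u,q)$ on a connected domain is finite-gap if and only if there is such a family, depending on $(x,t)$, for which in addition $q$ is given by \eqref{eq:q} and
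\begin{equation}\label{eq:time}
w_t=aw_x-a_xw .
\end{equation}
\end{Theorem}

Let $\mathcal O\subset\R^{n+1}$ be the open dense set of pairs $(u,q)$ such that $\sigma(\cdot,u)$ is coprime to $m$ and, in the case $\lambda\in\R$, also $q\,\sigma(\lambda,u)\neq0$. A point $(x,t)$ is {\it regular} for a solution if $(u,q)(x,t)\in\mathcal O$. By the constraint, the condition $q\ne0$ is automatic unless $m(\lambda)<0$.

We say that a solution is {\it approximable} on a compact set $K$ if for all $r$ and $\varepsilon>0$ there is a finite-gap solution, defined near $K$, whose distance from $(u,q)$ in $C^r(K)$ is less than $\varepsilon$. Our main result is as follows.

\begin{Theorem}\label{thm:1}
For arbitrary $n$, $m$ and $\lambda$, every smooth solution of the BKM system is approximable on a neighbourhood of each of its regular points.
\end{Theorem}

The neighbourhood does not depend on $r$ or $\varepsilon$. In many cases it can be taken as large as we wish. In the next statement, $\infty$ is counted as a real root of $m$ of multiplicity $n-\deg m$.

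\begin{Theorem}\label{thm:2}
A smooth solution on an open set $\Omega\subset\R^2(x,t)$ is approximable on every compact subset of $\Omega$ in each of the following cases.
\begin{itemize}
\item[\rm(i)] The polynomial $m$ is constant, $\lambda=\infty$, and $\Omega$ is convex.
\item[\rm(ii)] All roots of $m$ are real, those different from $\lambda$ have multiplicity at most $2$, $\Omega=\R\times(t_1,t_2)$, and for each $t$ the curve $x\mapsto(u,q)(x,t)$ stays in a compact subset of $\mathcal O$.
\item[\rm(iii)] The system is arbitrary, $\Omega=\R^2$, and $(u,q)$ stays in a compact subset of $\mathcal O$.
\end{itemize}
\end{Theorem}

\begin{Remark}
Case (i) is a nonlinear analogue of B.~Malgrange's theorem \cite{malgrange} that on a convex domain, exponential-polynomial solutions of a linear PDE with constant coefficients span a dense subspace of all smooth solutions. No periodicity, decay or analyticity is assumed, and we are not aware of this statement even for KdV. For $n\ge3$, the linearisation of these systems at a constant solution is ill-posed: it has modes $e^{\mathrm i\xi(x+(\mu+q)t)}$ with $2\sigma(\mu,u)=m_0\xi^2$, and $\im\mu$ is unbounded as $\xi\to\infty$. Case (ii) includes all regular $x$-periodic solutions of the Camassa--Holm equation.
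\end{Remark}

Since a smooth initial curve need not generate a solution, it makes sense to consider curves separately.

\begin{Theorem}\label{thm:3}
Suppose that all roots of $m$ are real. A smooth curve $u:[x_1,x_2]\to\R^n$ is a $C^\infty$-limit of finite-gap curves if and only if, for each root $s\in\R$ of $m$, the function $\sigma(s,u(x))$ does not take values of both signs.
\end{Theorem}

The last theorem gives two obstructions. The first one shows that regularity cannot be dropped from Theorem \ref{thm:1}. The second one shows that for general $m$, regularity and convexity of the domain do not imply global density.

\begin{Theorem}\label{thm:4}
{\rm(a)} If $s\in\R$ is a root of $m$ and $\sigma(s,u)$ takes values of both signs on a connected compact set $K$, then $u$ is not a uniform limit on $K$ of finite-gap solutions.

{\rm(b)} For $n=2$, $m=\mu^2+1$, $\lambda=\infty$, there is a smooth solution on a rectangle $(-3,3)\times(-t_0,t_0)$, regular at every point, which is not a uniform limit of finite-gap solutions on $[-2,2]\times\{0\}$.
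\end{Theorem}

\begin{Remark}
Our approximating solutions are real and non-singular near the given compact set. We do not claim that they are periodic or free of singularities elsewhere. Apart from Theorems \ref{thm:3} and \ref{thm:4}(a), we make no statement about non-regular points.
\end{Remark}

\section{Proof of Theorem \ref{thm:0}}

Put $f=c/m$. The rational function $(\frac12v^2+f-h)/w$ has no poles at the roots of $w$, and we denote its remainder modulo $w$ by $z$. For a polynomial $b=b_1\mu^{N-1}+\dots+b_N$, set
$$
M_\lambda b=\frac{w(\lambda)b(\mu)-b(\lambda)w(\mu)}{\mu-\lambda}\quad(\lambda\in\R),\qquad M_\infty b=(\mu+w_1)b-b_1w .
$$
Thus $M_\lambda=w(\lambda)(M-\lambda\,\Id)^{-1}=-\lambda^{N-1}\Id-\lambda^{N-2}M_\infty-\dots$

\begin{Lemma}\label{lem:flows}
The Hamiltonian system of $H$ is $\dot w=v$, $\dot v=z$. The Hamiltonian system of $F_\lambda$, $\lambda\in\R\cup\{\infty\}$, is $\dot w=M_\lambda v$, $\dot v=M_\lambda z$.
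\end{Lemma}

\begin{proof}
It is enough to treat $F_\lambda$ with $\lambda\in\R$, as the other cases follow by expanding in $\lambda$. The formulas are rational in $(w,v)$, so we may assume that the roots $y_i$ of $w$ are real, simple and different from $\lambda$. The conjugate momenta are $p_i=-v(y_i)$, and \eqref{eq:h} reads $h(y_i)=\frac12p_i^2+f(y_i)$. Differentiating and interpolating, we get
$$
\ddd\bigl(h(\lambda)\bigr)=\sum_il_i\bigl(p_i\,\ddd p_i+(f'-h')(y_i)\,\ddd y_i\bigr),\qquad l_i=\frac{w(\lambda)}{(\lambda-y_i)w'(y_i)} .
$$
Hence $\dot y_i=-l_ip_i$ and $\dot p_i=l_i\,(f'-h')(y_i)$. Since $vv'+f'-h'=w'z$ at $y_i$, it follows that
$$
\dot w(y_i)=-w'(y_i)\dot y_i=\frac{w(\lambda)v(y_i)}{y_i-\lambda},\qquad
\dot v(y_i)=-\dot p_i-v'(y_i)\dot y_i=\frac{w(\lambda)z(y_i)}{y_i-\lambda}.
$$
These are the values of $M_\lambda v$ and $M_\lambda z$ at $y_i$.
\end{proof}

By Lemma \ref{lem:flows}, $w(x)$ is the projection of a trajectory of $H$ on the level $h=0$ if and only if $\frac12w_x^2+f-ww_{xx}\equiv0 \bmod w^2$. Equivalently, $w^2$ divides the polynomial $c-m(ww_{xx}-\frac12w_x^2)$. Since $\deg(ww_{xx}-\frac12w_x^2)\le2N-1$, the quotient is then monic of degree $n$ and equals $\sigma(\mu,\mathcal R(w))$. This proves the first statement.

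For a family of such trajectories, the Hamiltonian system of $F_\lambda$ is $w_\tau=M_\lambda w_x$, $w_{x\tau}=M_\lambda w_{xx}$. The second equation is the $x$-derivative of the first, by the formulas for $M_\lambda$. After the change of independent variables preceding \eqref{eq:q}, the first equation becomes \eqref{eq:time}. Theorem \ref{thm:0} is proved.

\section{Proof of Theorem \ref{thm:1}}\label{sec:main}

Throughout this section, $(u,q)$ is a smooth solution on a convex open set $\Omega$, and all points of $\Omega$ are regular. If $\lambda\in\R$, we assume that $q>0$. The case $q<0$ is treated in Remark \ref{rem:sign}.

We first recall the Lax form of the system, cf.\ \cite{AF,reduction}. Given the constraint, the first equation of \eqref{eq:I} or \eqref{eq:III} is equivalent to
\begin{equation}\label{eq:sigma}
\sigma_t=m\,a_{xxx}+2\sigma a_x+\sigma_xa .
\end{equation}
To see this, apply $\ddd\sigma$ to the equation and use $L^*\ddd\sigma=\mu\,\ddd\sigma+\sigma\,\ddd u^1$. For $\lambda=\infty$, this gives \eqref{eq:sigma} at once. For $\lambda\in\R$, it gives
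$$
(\mu-\lambda)\sigma_t+(u^1_t+m_nq_{xxx}+2q_x)\,\sigma=mq_{xxx}+2\sigma q_x+\sigma_xq .
$$
The right hand side vanishes at $\mu=\lambda$ by the differentiated constraint. So $u^1_t+m_nq_{xxx}+2q_x=0$, and \eqref{eq:sigma} follows. Conversely, the same relation is the leading coefficient of \eqref{eq:sigma} at $\mu=\infty$.

Put $Q=\sigma/m$ and
$$
\mathsf W(b)=\begin{pmatrix}-\frac12b_x&b\\[2pt]-\frac12(b_{xx}+Qb)&\frac12b_x\end{pmatrix},\qquad U=\mathsf W(1),\quad V=\mathsf W(a),\quad\A=U\ddd x+V\ddd t .
$$
For a trace-free matrix $X$ with $X_{12}=b$, the first row of $X_x-[U,X]$ vanishes if and only if $X=\mathsf W(b)$. The $(2,1)$-entry is then $-\frac12(b_{xxx}+2Qb_x+Q_xb)$. This has the following consequence.
\begin{itemize}
\item[(F)] A trace-free connection $U\ddd x+X\ddd t$ with $X_{12}=a$ is flat if and only if $X=V$ and \eqref{eq:sigma} holds.
\end{itemize}

Let $S\subset\C\cup\{\infty\}$ consist of $\lambda$, $\infty$ and the roots of $m$. For $\mu\notin S$, let $\Psi$ be the solution of $\ddd\Psi=\A\Psi$ that equals $\Id$ at a base point $P_0$. A function $\phi$ of $\mu$ is called {\it real} if $\phi(\bar\mu)=\overline{\phi(\mu)}$. For instance, $\Psi$ is real. The point $\infty$ is regarded as a real point.

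Near $s\in S$ we use the parameter $\nu=\mu-s$, or $\nu=1/\mu$ if $s=\infty$. Put $e=\mu^{-n}$ near $\infty$, $e=\operatorname{sign}\sigma(s,u)$ near a finite real root $s$ of $m$, and $e=1$ near the other points of $S$. By the constraint, $e=1$ near a finite $\lambda$ in all cases. We write
$$
\hat m=e\,m,\qquad\hat\sigma=e\,\sigma,\qquad k^2=-\frac1{2\hat m},\qquad E=\begin{pmatrix}0&1\\k^2&0\end{pmatrix}.
$$
The functions $\hat m$ and $\hat\sigma$ are holomorphic at $\nu=0$, and $E$ has a pole of order at most $n$.

The plan is to solve \eqref{eq:base} and \eqref{eq:time} by formal series at the points of $S$. We then perturb $(u,q)$ twice: first to make these series converge, and then to make them, up to factors depending only on $\mu$, the expansions of one polynomial.

\begin{Lemma}\label{lem:formal}
For each $s\in S$, there is a formal series $\omega=\omega_0+\omega_1\nu+\dots$ with coefficients smooth on $\Omega$ such that
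\begin{equation}\label{eq:omega}
\hat m\bigl(\omega\omega_{xx}-\tfrac12\omega_x^2\bigr)+\hat\sigma\,\omega^2=1,\qquad\omega_t=a\omega_x-a_x\omega .
\end{equation}
We have $\omega_0=\hat\sigma(s,u)^{-1/2}$ at a finite root of $m$, $\omega_0=q$ at a finite $\lambda$, and $\omega_0=1$ at $\infty$. If $s=\lambda=\infty$, then $\omega_1=q$. The series at conjugate points have conjugate coefficients, and $\omega_0>0$ for real $s$.
\end{Lemma}

\begin{proof}
{\it Case 1: $\hat m(s)=0$.} Choose the branch of $\omega_0$ in accordance with the statement. The first equation then determines $\omega_1,\omega_2,\dots$ recursively. Denote its left hand side by $I$ and put $\epsilon=\omega_t-a\omega_x+a_x\omega$. A direct computation using \eqref{eq:sigma} gives
$$
0=I_t-aI_x=\hat m\,(\omega\epsilon_{xx}-\omega_x\epsilon_x+\omega_{xx}\epsilon)+2\hat\sigma\omega\epsilon .
$$
Looking at the lowest order coefficient of $\epsilon$, we see that $\epsilon=0$.

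In the remaining cases, we construct a trace-free series $X$ with $\ddd X=[\A,X]$ and $\tr X^2=-1/\hat m$. Then $X=\mathsf W(\omega)$ for $\omega=X_{12}$. The trace condition and the $(1,2)$-entry of $X_t=[V,X]$ are exactly \eqref{eq:omega}.

{\it Case 2: $\hat m(s)\neq0$ and $s=\infty\neq\lambda$.} Here $\A$ is holomorphic at $\nu=0$ and equals $E\,\ddd x$ there. Take $X=\Psi E\Psi^{-1}$.

{\it Case 3: $\hat m(s)\neq0$ and $s=\lambda$.} Here $\nu V=V_0+O(\nu)$ with $\tr V_0^2=-1/\hat m(s)\ne 0$; for finite $\lambda$ this is the constraint. Start with $X=V_0$. Suppose that for some $j\ge1$,
$$
\nu X_t-[\nu V,X]=\nu^jR+O(\nu^{j+1}),\qquad\tr X^2=-1/\hat m+O(\nu^j).
$$
Multiplying the first relation by $X$ and taking the trace, we get $\tr(V_0R)=0$. Hence $R=[V_0,X_j]$ for a trace-free $X_j$, unique up to a multiple of $V_0$. For exactly one choice of this multiple, $X+\nu^jX_j$ satisfies both relations to the next order. In the limit, $X_t=[V,X]$ and $\tr X^2=-1/\hat m$. By flatness, $Z=X_x-[U,X]$ satisfies $Z_t=[V,Z]$, and also $\tr(XZ)=0$. Its lowest order coefficient commutes with $V_0$ and is orthogonal to $V_0$, so $Z=0$.

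Finally, if $s=\lambda=\infty$, then \eqref{eq:omega} gives $m_n(\omega_1)_{xx}+2\omega_1=u^1$ and $(\omega_1)_x=q_x$. Comparison with the constraint yields $\omega_1=q$.
\end{proof}

Consider matrices of the form
$$
\Phi=\Gamma\exp(\theta E),\qquad\Gamma=\begin{pmatrix}\alpha&0\\\beta&\alpha^{-1}\end{pmatrix},
$$
with scalar $\alpha$, $\beta$, $\theta$. We have
\begin{equation}\label{eq:Phi}
\ddd\Phi\,\Phi^{-1}=\ddd\Gamma\,\Gamma^{-1}+W\ddd\theta,\qquad
W=\Gamma E\Gamma^{-1}=\begin{pmatrix}-\alpha\beta&\alpha^2\\k^2\alpha^{-2}-\beta^2&\alpha\beta\end{pmatrix}.
\end{equation}
The first row of the $\ddd x$-component of \eqref{eq:Phi} is $(\alpha_x/\alpha-\alpha\beta\theta_x,\ \alpha^2\theta_x)$. It equals $(0,1)$ if and only if $\theta_x=\alpha^{-2}$ and $\beta=\alpha_x$, and then the $(2,1)$-entry is $\alpha_{xx}/\alpha+k^2\alpha^{-4}$. The $(1,2)$-entry of the $\ddd t$-component is $\alpha^2\theta_t$. For $\omega=\alpha^2$ we have $\omega\omega_{xx}-\frac12\omega_x^2=2\alpha^3\alpha_{xx}$. Together with (F), this shows the following.
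\begin{itemize}
\item[(G)] The connection \eqref{eq:Phi} equals $\A$ if and only if $\beta=\alpha_x$, the function $\omega=\alpha^2$ satisfies \eqref{eq:omega}, and $\ddd\theta=(\ddd x+a\,\ddd t)/\omega$.
\end{itemize}

The second equation of \eqref{eq:omega} says that the form $(\ddd x+a\,\ddd t)/\omega$ is closed. So Lemma \ref{lem:formal} provides formal series $\alpha$, $\beta$, $\theta$ satisfying (G). We choose them compatibly with complex conjugation and so that
\begin{equation}\label{eq:theta}
\theta=\theta^{\rm pol}+\theta_0+\theta_1\nu+\dots,\qquad
\theta^{\rm pol}=\begin{cases}t/\nu,&s=\lambda,\\0,&s\neq\lambda,\end{cases}
\end{equation}
with $\Gamma=\Id$ and $\theta-\theta^{\rm pol}=x$ at $\mu=\infty$.

Let $D_\delta$ be the union of the discs $|\nu|<\delta$ around the points of $S$. We always assume $\delta\le\delta_0$, where the discs forming $D_{2\delta_0}$ have disjoint closures. Fix an integer $r\ge2$ and a compact convex set $K\subset\Omega$ with $P_0$ in its interior.

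By a {\it model} on $D_\delta$ we mean a matrix $\Phi=\Gamma\exp(\theta E)$ such that $\Gamma$ and $\theta-\theta^{\rm pol}$ are real, smooth on $K\times D_\delta$, holomorphic in $\mu$, and equal to $\Id$ and $x$ at $\mu=\infty$. A model is {\it exact} if $\ddd\Phi=\A\Phi$.

Truncating the formal series $\alpha,\beta,\theta$ after $\nu^J$, we obtain, on sufficiently small discs, the {\it truncated model}. It satisfies
\begin{equation}\label{eq:trunc}
\ddd\Phi\,\Phi^{-1}=\A+O(\nu^{J-n})
\end{equation}
with all derivatives in $(x,t)$, uniformly on compact subsets of $\Omega$. To compare it with $\Psi$, we need a condition on its phase
$$
\varphi=\re(k\theta).
$$
We call $K$ {\it admissible at $s$} if for every $J\ge1$ there are a compact set $K'\subset\Omega$ and a constant $B$ with the following property. For each sufficiently small $\nu\neq0$ there are points $P_\pm\in K'$ such that every $P\in K$ lies on a path in $K'$ from $P_-$ to $P_+$, of length at most $B$, along which $\varphi$ never drops by more than $B$ below an earlier value. Changing the sign of $k$ just reverses the paths. We call $K$ {\it admissible} if it is admissible at all $s\in S$.

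Let $\B$ be the algebra of functions on $\partial D_\delta$ with absolutely convergent Fourier series on each circle. Its norm is the maximum over the circles of the sum of the moduli of the Fourier coefficients. We denote by $\|\cdot\|$ the norm $\sum_{|\gamma|\le r}\frac1{\gamma!}\sup_K\|\partial^\gamma\phi\|_\B$ of the Banach algebra $C^r(K,\B)$, and use the same symbol for a corresponding submultiplicative matrix norm.

\begin{Lemma}\label{lem:match}
Let $K$ be admissible. There is a number $p$, depending only on $n$ and $r$, with the following property. If $\Phi$ is the truncated model with $J>p$, then for small $\delta$ there is a smooth real map $C:\partial D_\delta\to\mathrm{SL}(2,\C)$, independent of $(x,t)$, such that
$$
\|\Psi C\Phi^{-1}-\Id\|=O(\delta^{J-p}).
$$
\end{Lemma}

\begin{proof}
Call a quantity {\it negligible} if it is $O(\delta^{J-p})$ for some $p=p(n,r)$. The implied constant may depend on $J$.

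Fix $s\in S$ and $\nu_0$ with $|\nu_0|=\delta$, and choose a branch of $k$ on the disc $\Delta=\{|\nu-\nu_0|<\delta^{n+2}\}$. Since $\partial_\nu(k\theta)=O(\delta^{-n-2})$ on $K'$, the points $P_\pm$ and the paths chosen for $\nu_0$ serve for all $\nu\in\Delta$, with a larger $B$ independent of $\delta$ and $\nu_0$.

Let $T=\left(\begin{smallmatrix}1&1\\k&-k\end{smallmatrix}\right)$, so that $T^{-1}ET=\diag(k,-k)$ and $T^{\pm1}=O(\delta^{-n})$. The substitution $\psi=e^{k\theta}\,\Gamma Ty$ takes the vector equation $\ddd\psi=\A\psi$ to
$$
\ddd y=\bigl(\diag(0,-2k\,\ddd\theta)+R\bigr)y ,
$$
where $R$ is negligible on $K'$ by \eqref{eq:trunc}. By flatness, the solution with $y(P_-)=(1,0)^\top$ is defined on all of $\Omega$. We estimate it at $P\in K$ along the chosen path from $P_-$. On this path, the forward propagator of the diagonal part is bounded by $e^{2B}$. By Duhamel's formula and Gronwall's inequality, $y(P)-(1,0)^\top$ is negligible.

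In the same way, starting from $P_+$, we find a solution $e^{-k\theta}\,\Gamma T\tilde y$ with $\tilde y-(0,1)^\top$ negligible on $K$. The matrix with these two solutions as columns, multiplied on the right by $T^{-1}$, has the form $\Psi C_{\nu_0}$ with $C_{\nu_0}$ independent of $(x,t)$. Moreover,
$$
Y=\Psi C_{\nu_0}\Phi^{-1}=\Gamma T\,(y,\tilde y)\,(\Gamma T)^{-1}
$$
is holomorphic in $\nu\in\Delta$, and $Y-\Id$ is negligible on $K$. With $\A_0=\ddd\Phi\,\Phi^{-1}$ we have
$$
\ddd Y=\A(Y-\Id)-(Y-\Id)\A_0+(\A-\A_0).
$$
By induction, the derivatives of $Y-\Id$ in $(x,t)$ up to order $r$ are negligible. By Cauchy's estimate, so are their first derivatives in $\nu$ on the disc of half the radius.

Now glue the matrices $C_{\nu_0}$ by a partition of unity on $\partial D_\delta$ with bounded overlap and derivatives $O(\delta^{-n-2})$. Since $Y$ is linear in $C$, the estimates survive. The $\B$-norm is controlled by the $C^1$-norm in $\arg\nu$, so $\|Y-\Id\|$ is negligible. Finally, replace $C(\mu)$ by $\frac12\bigl(C(\mu)+\overline{C(\bar\mu)}\bigr)$ and divide it by the principal square root of $\det C=\det Y$. Both operations preserve the estimate.
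\end{proof}

The next lemma converts an approximate matching into an exact one, at the price of a small change of the solution. It uses only the restriction of $(u,q)$ to $K$.

\begin{Lemma}\label{lem:glue}
There are constants $\varepsilon_0,B_0>0$, depending on $(u,q)$, $K$ and $r$ but not on $\delta$, with the following property. Let $\Phi$ be a model on discs of radius greater than $\delta$, and let $C:\partial D_\delta\to\mathrm{SL}(2,\C)$ be smooth, real and independent of $(x,t)$. Put
$$
Y=\Psi C\Phi^{-1},\qquad b=1+\|\alpha^{-2}W\|,
$$
and assume that $b^2\|Y-\Id\|\le\varepsilon_0$. Then there is a smooth solution $(\tilde u,\tilde q)$ of the same BKM system on $K$ such that
\begin{itemize}
\item[\rm(a)] its distance from $(u,q)$ in $C^{r-1}(K)$ is at most $B_0\,b\,\|Y-\Id\|$;
\item[\rm(b)] it has an exact model $\tilde\Phi$ on $D_\delta$;
\item[\rm(c)] $\tilde\Phi=G\Psi C$ on $\partial D_\delta$, where $G$ is unimodular and holomorphic outside $\overline{D_\delta}$, and both $G$ and $\tilde\Phi$ are continuous up to $\partial D_\delta$.
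\end{itemize}
\end{Lemma}

\begin{proof}
Let $\B_+\subset\B$ consist of the functions that extend holomorphically to $D_\delta$ and vanish at $\mu=\infty$. Let $\B_-$ consist of those that extend holomorphically to the complement of $\overline{D_\delta}$. These closed subalgebras intersect trivially by Liouville's theorem.

For $\phi\in\B$, take on each circle the part of its Fourier series with negative powers of $\nu$. This part is holomorphic and bounded by $\|\phi\|_\B$ outside the corresponding disc. By Cauchy's estimate on the doubled discs, its norm on every other circle is at most $2\|\phi\|_\B$. Subtracting all these parts and a constant from $\phi$, we get an element of $\B_+$. Thus $\B=\B_+\oplus\B_-$, and the projections $\pi_\pm$ are bounded uniformly in $\delta$. They preserve reality.

Put $\hat W=\alpha^{-2}W$, so that $\hat W_{12}=1$. For a trace-free matrix $Z$ over $C^r(K,\B)$, define
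$$
\xi=\pi_+Z_{12},\qquad X_\pm=\pi_\pm(Z-\xi\hat W),\qquad
\mathcal F(Z)=\log\bigl(\exp X_-\,\exp X_+\,\exp(\xi\hat W)\bigr).
$$
The matrix $X_+$ is lower triangular. The three exponents are trace-free and linear in $Z$, have norms $O(b\|Z\|)$, and add up to $Z$. Hence, for small $b\|Z\|$, the derivative of $\mathcal F(Z)-Z$ is $O(b^2\|Z\|)$, with constants independent of $\delta$ and $\Phi$.

If $\varepsilon_0$ is small, the map $Z\mapsto\log Y-(\mathcal F(Z)-Z)$ is therefore a contraction of the ball $\|Z\|\le2\|\log Y\|$. Its fixed point solves $\mathcal F(Z)=\log Y$. It is real, and it is $C^\infty$ in $(x,t)$ by the implicit function theorem. Set
$$
G=\exp(-X_-),\qquad\tilde\Gamma=\exp(X_+)\,\Gamma,\qquad\tilde\theta=\theta+\alpha^{-2}\xi .
$$
Then $\tilde\Phi=\tilde\Gamma\exp(\tilde\theta E)$ is a model on $D_\delta$, and on $\partial D_\delta$ we have
$$
\tilde\Phi=\exp X_+\exp(\xi\hat W)\,\Phi=GY\Phi=G\Psi C .
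$$

Define a flat trace-free connection $\tilde\A=\tilde U\ddd x+\tilde V\ddd t$ as $\ddd\tilde\Phi\,\tilde\Phi^{-1}$ in $D_\delta$ and as $\ddd G\,G^{-1}+G\A G^{-1}$ outside. Since $C$ does not depend on $(x,t)$, the two expressions agree on $\partial D_\delta$. So $\tilde\A$ is a real rational function of $\mu$ with poles in $S$. We determine its form from \eqref{eq:Phi}, writing $\tilde\omega=\tilde\alpha^2$.

The first row of $\tilde U$ has no poles, because $\tilde\theta_x$ has none. It equals $(0,1)$ at $\mu=\infty$, and hence everywhere. Put $\tilde\sigma=-2m\tilde U_{21}$. The computation preceding (G) shows that in $D_\delta$,
\begin{equation}\label{eq:new}
\hat m\bigl(\tilde\omega\tilde\omega_{xx}-\tfrac12\tilde\omega_x^2\bigr)+e\,\tilde\sigma\,\tilde\omega^2=1 .
\end{equation}
Here $\tilde\omega$ has no zeros and equals $1$ at $\mu=\infty$. Therefore $\tilde\sigma$ is a real monic polynomial of degree $n$, that is, $\tilde\sigma=\sigma(\mu,\tilde u)$ for some $\tilde u$.

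The function $\tilde a=\tilde V_{12}$ equals $\tilde\omega\tilde\theta_t$ in $D_\delta$, so its only pole is a simple pole at $\lambda$. If $\lambda\in\R$, then $\tilde a(\infty)=0$, and thus $\tilde a=\tilde q/(\mu-\lambda)$ with $\tilde q=\tilde\omega(\lambda)$. The constraint is \eqref{eq:new} at $\mu=\lambda$. If $\lambda=\infty$, then $\tilde\theta_t=\mu+O(\nu)$, and thus $\tilde a=\mu+\tilde q$ with $\tilde q=\tilde\omega_1$. The constraint is the coefficient of $\nu$ in \eqref{eq:new}. In both cases, (F) gives \eqref{eq:sigma} for $(\tilde u,\tilde q)$.

Finally, fix $n$ distinct points outside $\overline{D_{\delta_0}}$. By the maximum principle, $G-\Id=O(b\|Y-\Id\|)$ in $C^r(K)$ at these points. So the same bound holds there for $\tilde\A-\A$ in $C^{r-1}(K)$, and (a) follows by interpolation. In particular, if $\lambda\in\R$ and $\varepsilon_0$ is small, then $\tilde q\,\sigma(\lambda,\tilde u)\neq0$. Hence $(\tilde u,\tilde q)$ solves the BKM system.
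\end{proof}

\begin{Lemma}\label{lem:runge}
A solution on $K$ that has an exact model is a $C^{r-1}(K)$-limit of solutions that are finite-gap in the interior of $K$.
\end{Lemma}

\begin{proof}
Let $\Phi$ be exact on $D_{3\delta}$, so that $\Phi=\Psi\,\Phi(P_0)$. The number $\delta$ is now fixed. Choose a real $\mu_0$ outside $\overline{D_{2\delta}}$, with $\mu_0>\lambda$ if $\lambda\in\R$. By \eqref{eq:Phi}, the three functions
$$
W_{12}(P_0),\qquad W_{11}(P_0),\qquad-2m\,(\mu-\mu_0)^{-n}\,W_{21}(P_0)
$$
are real and holomorphic near $\overline{D_{2\delta}}$, and take the values $1,0,1$ at $\infty$. The complement of $\overline{D_{2\delta}}$ is connected. By Runge's theorem, we can approximate these functions uniformly on $\overline{D_{2\delta}}$ by polynomials $R_1,R_2,R_3$ in $(\mu-\mu_0)^{-1}$. We may take them real and with the same values at $\infty$. Put
$$
W'=\begin{pmatrix}R_2&R_1\\-(\mu-\mu_0)^nR_3/(2m)&-R_2\end{pmatrix}.
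$$
The function $2\hat m\det W'=e(\mu-\mu_0)^nR_1R_3-2\hat mR_2^2$ is holomorphic and close to $1$ on $D_{2\delta}$, and equals $1$ at $\infty$. Let $\rho$ be its principal square root. Let $\Gamma'$ be the unimodular lower triangular matrix with
$$
\alpha'=(R_1/\rho)^{1/2},\qquad\beta'=-R_2/(\rho\alpha'),
$$
the branch being chosen so that $\Gamma'$ is close to $\Gamma(P_0)$. Comparing first rows and determinants, we get $W'=\rho\,\Gamma'E\Gamma'^{-1}$.

Take $C=\Gamma'\exp(\theta(P_0)E)$. Then $Y=\Psi\,\Gamma'\Gamma(P_0)^{-1}\Psi^{-1}$, so $\|Y-\Id\|\to0$ as the approximation improves, while $b$ stays fixed. Lemma \ref{lem:glue} gives solutions $(\tilde u,\tilde q)$ converging to $(u,q)$. It remains to check that they are finite-gap.

Since $C^{-1}W'C=\rho E$, on $\partial D_\delta$ we have
$$
(\mu-\mu_0)^N\,G\Psi\,W'\,(G\Psi)^{-1}=(\mu-\mu_0)^N\rho\;\tilde\Gamma E\tilde\Gamma^{-1}.
$$
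For large $N$, the left hand side is holomorphic outside $\overline{D_\delta}$. Its $(1,2)$-entry $w$ continues into $D_\delta$ as
\begin{equation}\label{eq:w}
w=(\mu-\mu_0)^N\rho\,\tilde\omega .
\end{equation}
Hence $w$ is a real monic polynomial of degree $N$. It has no roots in $D_\delta$, so it is coprime to $m$. By (G), it satisfies \eqref{eq:time} and \eqref{eq:base} for $(\tilde u,\tilde q)$, with $c=(\mu-\mu_0)^{2N}\rho^2/e$ in $D_\delta$. This $c$ is independent of $(x,t)$. It is a real monic polynomial of degree $2N+n$, because the left hand side of \eqref{eq:base} is.

If $\lambda=\infty$, then $(\mu-\mu_0)^N\rho=\mu^N(1+\frac12c_1\nu+\dots)$, and \eqref{eq:w} gives $w_1=\tilde q+c_1/2$. If $\lambda\in\R$, then $w(\lambda)=\kappa\tilde q$, where $\kappa=(\lambda-\mu_0)^N\rho(\lambda)$ satisfies $\kappa^2=c(\lambda)$ and is positive for even $N$. So Theorem \ref{thm:0} applies.
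\end{proof}

\begin{Proposition}\label{prop:main}
If $K$ is admissible, then $(u,q)$ is approximable on every compact subset of the interior of $K$.
\end{Proposition}

\begin{proof}
Take the truncated model with $J>p+2n$. For this model $b=O(\delta^{-n})$. With $C$ from Lemma \ref{lem:match}, we therefore have $b^2\|Y-\Id\|\to0$ as $\delta\to0$. By Lemma \ref{lem:glue}, $(u,q)$ is a $C^{r-1}(K)$-limit of solutions having exact models. Now apply Lemma \ref{lem:runge} and recall that $r$ is arbitrary.
\end{proof}

\begin{Remark}\label{rem:sign}
If $\lambda\in\R$ and $q<0$, apply the argument to the solution $(u,-q)(x,-t)$ and take $N$ odd in Lemma \ref{lem:runge}, so that $\kappa<0$. After reversing time back, \eqref{eq:base} and \eqref{eq:time} still hold, and $w(\lambda)=|\kappa|\,\tilde q$, as required in \eqref{eq:q}.
\end{Remark}

It remains to find admissible sets. Using the coefficients in \eqref{eq:theta}, define $\chi_s:\Omega\to\R^2$ by
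$$
\chi_s=\begin{cases}
(\re\theta_0,\ \im\theta_0),&s\text{ not real},\\
(\theta_0,\ \theta_1),&s\text{ real},\ s\neq\lambda,\\
(t,\ \theta_0),&s=\lambda .
\end{cases}
$$
In all cases $(\theta_0)_x=1/\omega_0$. If $s\neq\lambda$ and $a=a_0+a_1\nu+\dots$, then
\begin{equation}\label{eq:dtheta}
\ddd\theta_0=\frac{\ddd x+a_0\,\ddd t}{\omega_0},\qquad\ddd\theta_1=\frac{a_1}{\omega_0}\,\ddd t-\frac{\omega_1}{\omega_0}\,\ddd\theta_0 .
\end{equation}
For non-real $s$, the coefficient $a_0$ equals $s+q$ or $q/(s-\lambda)$ and is not real. The coefficient $a_1$ equals $1$, $q$ or $-q/(s-\lambda)^2$ and does not vanish. Thus every $\chi_s$ is a local diffeomorphism.

\begin{Lemma}\label{lem:convex}
Suppose that $\chi_s$ maps an open set $\Omega_s$, $K\subset\Omega_s\subset\Omega$, diffeomorphically onto a convex set. Then $K$ is admissible at $s$. If $s\neq\lambda$ is real and $\hat m$ vanishes at $s$ to order at most $2$, the same holds with $(t,\theta_0)$ in place of $\chi_s$.
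\end{Lemma}

\begin{proof}
Use $\chi_s$ as coordinates. Let $K_0$ be the convex hull of $K$ in these coordinates, and let $K'\subset\Omega_s$ be its closed $\eta$-neighbourhood for a small $\eta>0$. We claim that there is a constant vector $\ell=\ell(\nu)$ such that
\begin{equation}\label{eq:linear}
|\nabla\varphi-\ell|\le\mathrm{const}\cdot|\nu|\,|\ell|\qquad\text{on }K'.
\end{equation}
For non-real $s$, take for $\ell$ the gradient of the linear function $\re(k\theta_0)$. Then $|\ell|=|k|$, and \eqref{eq:linear} is clear.

For real $s$, we can write $k\theta=k'\sum_{j\ge0}\vartheta_j\nu^j$, where $k'$ is $k$ or $k/\nu$, the sum is finite, the $\vartheta_j$ are real-valued, and $(\vartheta_0,\vartheta_1)=\chi_s$. Then $\varphi=\sum\ell_j\vartheta_j$ with $\ell_j=\re(k'\nu^j)$. Put $\ell=(\ell_0,\ell_1)$. The recursion
$$
\ell_{j+2}=2\re\nu\cdot\ell_{j+1}-|\nu|^2\ell_j
$$
gives $|\ell_j|\le3|\nu||\ell|$ for $j\ge2$ and $|\nu|\le\frac13$. This proves \eqref{eq:linear}.

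If $\ell=0$, then $\varphi$ is constant on $K'$ and any points $P_\pm\in K'$ will do. Otherwise, take a point of $K_0$ at which $\pm\langle\ell,\cdot\rangle$ is maximal and shift it by $\pm\eta\ell/|\ell|$ to get $P_\pm$. For $P\in K$, both vectors $P_+-P$ and $P-P_-$ have length at most $\eta+\operatorname{diam}K_0$, and their scalar products with $\ell$ are at least $\eta|\ell|$. By \eqref{eq:linear}, for small $\nu$ the function $\varphi$ increases along the broken line $P_-PP_+$.

In the second statement, $k=O(1/\nu)$, so $\varphi=\theta_0\re k+O(1)$. Apply the same construction to the linear function $\theta_0\re k$ in the coordinates $(t,\theta_0)$. The bounded remainder is absorbed by $B$.
\end{proof}

Now let $P_0$ be a regular point of an arbitrary smooth solution, and let $\Omega$ be a disc around $P_0$ consisting of regular points. For each $s\in S$, some neighbourhood $\Omega_s$ of $P_0$ is mapped by $\chi_s$ diffeomorphically onto a disc. By Lemma \ref{lem:convex}, a closed disc $K\subset\bigcap_s\Omega_s$ centred at $P_0$ is admissible. Proposition \ref{prop:main} completes the proof of Theorem \ref{thm:1}.

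\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}

In all cases of Theorem \ref{thm:2}, the set $\Omega$ is convex and consists of regular points. By Proposition \ref{prop:main}, it suffices to verify the hypothesis of Lemma \ref{lem:convex} with $\Omega_s=\Omega$.

In case (i), we have $S=\{\infty\}$ and $\chi_\infty=(t,x)$, so there is nothing to check.

In cases (ii) and (iii), let $s$ be real. For each $t$, the derivative $(\theta_0)_x=1/\omega_0$ is bounded below by a positive constant. Hence $(t,\theta_0)$ is a diffeomorphism of $\Omega$ onto a strip or onto $\R^2$. This settles case (ii), and also the point $s=\lambda$ in case (iii).

Let $s\neq\lambda$ in case (iii). If $s$ is real, then by \eqref{eq:dtheta} the derivative of $\theta_1$ in $t$ at fixed $\theta_0$ is $a_1/\omega_0$, which is bounded away from zero. So $\chi_s$ is a diffeomorphism onto $\R^2$. If $s$ is not real, then $\omega_0$, $a_0$ and $1/\im a_0$ are bounded, and hence so is $(\ddd\chi_s)^{-1}$. By Hadamard's theorem, a smooth map $\R^2\to\R^2$ whose differential has a uniformly bounded inverse is a diffeomorphism. Theorem \ref{thm:2} is proved.

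We turn to Theorem \ref{thm:3}. For a finite-gap curve and a root $s\in\R$ of $m$, equation \eqref{eq:base} gives
\begin{equation}\label{eq:sign}
\sigma(s,u)=c(s)/w(s)^2 .
\end{equation}
So $\sigma(s,u)$ does not take values of both signs, and this property passes to uniform limits.

Conversely, let $u(x)$ satisfy the sign condition. Since $m$ has at most $n$ roots, adding a suitable small constant vector to $u$ makes all the functions $\sigma(s,u(x))$ nowhere zero. After a further approximation, we may assume that $u$ is polynomial in $x$. Then the functions $\sigma(s,u(x))$ have no zeros in a thin convex neighbourhood $\Omega\subset\C$ of the segment $K=[x_1,x_2]$.

We now repeat Section \ref{sec:main} with $t$, $q$ and $\lambda$ omitted. Thus $S$ consists of $\infty$ and the roots of $m$, we have $\theta^{\rm pol}=0$, and $\A=U\ddd x$ is a holomorphic, hence flat, connection on $\Omega$. Cases 1 and 2 of Lemma \ref{lem:formal} solve the first equation of \eqref{eq:omega} with coefficients holomorphic in $\Omega$ and real on $K$.

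For each $s$, the function $\theta_0$ is real with positive derivative on $K$. Therefore it maps a neighbourhood of $K$ biholomorphically onto a convex neighbourhood of the segment $\theta_0(K)$. In the coordinates $(\re\theta_0,\im\theta_0)$, estimate \eqref{eq:linear} holds with $|\ell|=|k|$. So the proof of Lemma \ref{lem:convex} shows that $K$ is admissible, with paths in the complex $x$-plane.

Lemma \ref{lem:match} now applies. Lemmas \ref{lem:glue} and \ref{lem:runge} involve only points of $K$, where all objects are real, and their proofs remain valid with the statements about $\tilde V$ and $\tilde q$ deleted. We obtain curves converging to $u$ in $C^{r-1}(K)$ and satisfying \eqref{eq:base}. They are finite-gap by Theorem \ref{thm:0}. This proves Theorem \ref{thm:3}.

\section{Proof of Theorem \ref{thm:4}}

Statement (a) follows from \eqref{eq:sign}. To prove (b), consider the immersed plane curve
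$$
\gamma(x)=x^2+\mathrm i\,(x^3-x).
$$
It has a transverse self-intersection, since $\gamma(-1)=\gamma(1)$ and $\gamma'(\pm1)=\pm2+2\mathrm i$. Define real polynomial initial data by
$$
\sigma(\mathrm i,u(x))=-1-\mathrm i\,u^1(x)-u^2(x)=\gamma'(x)^2 .
$$

First we extend these data to a solution. The constraint is satisfied by
$$
q=\frac1{\sqrt2}\int_0^x\sin\bigl(\sqrt2(x-y)\bigr)\,u^1(y)\,\ddd y ,
$$
and \eqref{eq:III} becomes $u_t=(u^1_x-2q_x)\zeta+(L+q\,\Id)u_x$. Let $\mathcal H_\eta$, $0<\eta\le1$, be the space of bounded holomorphic functions on the complex $\eta$-neighbourhood of $[-3,3]$. By Cauchy's estimate, the right hand side maps balls of $\mathcal H_\eta$ to $\mathcal H_{\eta'}$, $\eta'<\eta$, with bound and Lipschitz constant $O(1/(\eta-\eta'))$. Under this condition, the abstract Cauchy--Kovalevskaya theorem \cite{nishida} gives a unique solution with values in $\mathcal H_{1/2}$ for $|t|<t_0$. It is real by uniqueness, and smooth by repeated differentiation of the equation. Since $\gamma'\neq0$ on $\R$, all points are regular if $t_0$ is small.

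Suppose that a finite-gap curve $\tilde u$ is uniformly close to $u(\cdot,0)$ on $[-2,2]$. Then a suitable primitive $\tilde\gamma$ of $\sigma(\mathrm i,\tilde u)^{1/2}$ is $C^1$-close to $\gamma$. By transversality, $\tilde\gamma(x_-)=\tilde\gamma(x_+)$ for some $x_\pm$ close to $\pm1$.

Let $\mathcal T(\mu)$ be the transfer matrix from $x_-$ to $x_+$ of the equation $\psi_x=U\psi$ built from $\tilde u$. It is real and holomorphic on the Riemann sphere away from $\pm\mathrm i$. By \eqref{eq:base}, $c(\mathrm i)\neq0$, and near $\mu=\mathrm i$ the function $\omega=w/\sqrt c$ is a holomorphic non-vanishing solution of the first equation of \eqref{eq:omega}. Putting $\alpha=\omega^{1/2}$, $\beta=\alpha_x$ and $\theta_x=1/\omega$, we get from \eqref{eq:Phi}
$$
\mathcal T=\Gamma(x_+)\exp\bigl((\theta(x_+)-\theta(x_-))E\bigr)\,\Gamma(x_-)^{-1}.
$$
At $\mu=\mathrm i$ we have $\theta_x=\pm\tilde\gamma'$, so $\theta(x_+)-\theta(x_-)$ vanishes there. The matrix $E$ has only a simple pole, in its $(2,1)$-entry. Hence $\mathcal T$ is holomorphic at $\mathrm i$, and $\mathcal T(\mathrm i)$ is lower triangular. By reality, $\mathcal T$ is holomorphic at $-\mathrm i$ too. Thus $\mathcal T$ is constant, and $\mathcal T_{12}(\infty)=0$.

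On the other hand, $Q=1$ at $\mu=\infty$, and therefore
$$
\mathcal T_{12}(\infty)=\sqrt2\,\sin\frac{x_+-x_-}{\sqrt2}.
$$
This is non-zero, because $x_+-x_-$ is close to $2$. The contradiction completes the proof of Theorem \ref{thm:4}.

\end{document}
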